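\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exa}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Cp}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\VD}{{\mathsf V_{\mathrm D}}}
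\newcommand{\Vb}{{\mathsf V_\partial}}
\newcommand{\mv}{\mathsf v}
\newcommand{\mw}{\mathsf w}
\newcommand{\me}{\mathsf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}

\title[The heat content of quantum graphs]{The heat content of quantum graphs:\\ a general path formula and optimal bounds at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bifulco and Mugnolo expressed the heat content of a compact metric graph with Dirichlet and standard vertex conditions as a series over paths. We extend their formula to all self-adjoint vertex conditions and to all complete, locally finite graphs; a limiting version holds without completeness. On infinite graphs the original series can diverge at every time. For scale-invariant conditions its replacement converges monotonically, with an optimal error bound that is independent of vertex degrees and interior edge lengths. We then find the best possible upper and lower bounds on the heat content, at each time, in terms of the volume and the number and length of the Dirichlet edges. As a consequence, the Faber--Krahn inequality for the heat content holds at all times, which answers a question of Bifulco and T\"aufer.
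\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be a self-adjoint Laplacian on a metric graph $\G$ of finite volume $|\G|$. Its \emph{heat content} is
\[
\Q_t(\G):=\langle \e^{t\Delta}\1,\1\rangle_{L^2(\G)},\qquad t>0 .
\]
On domains and manifolds the small-time behaviour of this quantity is a classical source of geometric information \cite{BD89,BG94}. On compact metric graphs an exact formula is available. Suppose that Dirichlet conditions hold on a set $\VD$ of $N\ge1$ vertices of degree one, and standard conditions elsewhere; we then speak of a \emph{Dirichlet graph}. Starting from the heat kernel expansion of Roth \cite{Rot84} and Kostrykin--Potthoff--Schrader \cite{KPS07}, Bifulco and Mugnolo \cite[Theorem~A]{BM25} proved that
\begin{equation}\label{eq:BM}
\Q_t(\G)=|\G|-\frac{2\sqrt t}{\sqrt\pi}N+4\sqrt t\sum_p\alpha(p)H\Big(\frac{\ell(p)}{2\sqrt t}\Big),\qquad H(x):=\frac{\e^{-x^2}}{\sqrt\pi}-x\erfc(x).
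\end{equation}
Here $p$ runs over the directed paths from $\VD$ to $\VD$, with length $\ell(p)$ and scattering coefficient $\alpha(p)$. They deduced that the last term is $\mathcal O(\sqrt t\,\e^{-\ell_{\min}^2/4t})$, where $\ell_{\min}$ is the shortest edge length, in a range of times that depends on the maximal degree \cite[Theorem~B]{BM25}. They also suggested an extension to other vertex conditions.

The changing signs in \eqref{eq:BM} make it hard to compare different graphs. Bifulco and T\"aufer \cite{BT25} used instead a random walk expansion, together with the spectral expansion, to prove a Faber--Krahn inequality for $\Q_t$ at large times and, if the edge lengths are commensurable, at small times. They left open whether it holds at all times, as it does on domains \cite{BS01}.

We first remove the restrictions on the graph and on the vertex conditions. When the volume is infinite, the quantity to study is the \emph{heat loss}
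\begin{equation}\label{eq:loss}
\Ls_t(\G):=\lim_{j\to\infty}\big(|\G_j|-\Q_t(\G_j)\big),
\end{equation}
where $(\G_j)$ is an exhaustion by compact subgraphs. In Section~\ref{sec:paths} we attach to every path $p$ an explicit exponential polynomial $g_p$, define a local term $g_0$, and put
\begin{equation}\label{eq:D}
D_\G(s):=g_0(s)-2\sum_{\ell(p)<s}g_p\big(s-\ell(p)\big),\qquad s\ge0 .
\end{equation}
If $\G$ is complete, this is a finite sum. The following is our main result.

\begin{main}[Heat content formula]\label{thm:A}
Let $\G$ be a connected, locally finite metric graph with arbitrary self-adjoint conditions at finitely many vertices and standard conditions at all others.
\begin{enumerate}
\item[(i)] The functions $D_{\G_j}$ converge locally uniformly to a function $W$ that does not depend on the exhaustion. For all $t>0$ the limit \eqref{eq:loss} exists, and
\begin{equation}\label{eq:main}
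\Ls_t(\G)=\frac1{\sqrt{\pi t}}\int_0^\infty \e^{-s^2/4t}\,W(s)\dd s .
\end{equation}
If $|\G|<\infty$, then $\Ls_t(\G)=|\G|-\Q_t(\G)$.
\item[(ii)] If $\G$ is complete, then $W=D_\G$.
\item[(iii)] If $\G$ is compact, then \eqref{eq:main} can be integrated path by path, and the resulting series converges absolutely. For Dirichlet graphs this gives \eqref{eq:BM}.
\end{enumerate}
\end{main}

No bounds on degrees, edge lengths or volume growth are assumed. Completeness cannot be dropped from (ii), nor compactness from (iii): we construct a complete Dirichlet graph on which the series in \eqref{eq:BM}, ordered by length, diverges for every $t>0$.

For scale-invariant vertex conditions, that is, those without a Robin part, one has $g_0(s)=\nu s$ and $g_p(s)=\alpha(p)s$ with constants $\nu$ and $\alpha(p)$. On a Dirichlet graph $\nu=N$. In this case the integrand in \eqref{eq:main} has a sign, and we can bound it optimally.

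\begin{main}[Optimal truncation error]\label{thm:B}
Let $\G$ be as in Theorem~\ref{thm:A}, complete, and with scale-invariant conditions. Let $r>0$ be such that $\alpha(p)=0$ whenever $\ell(p)<2r$. Then
\begin{equation}\label{eq:Dbound}
0\le D_\G(s)\le \nu D_r(s),\qquad D_r(s):=s+2\sum_{n\ge1}(s-2nr)_+\le\frac{s^2}{2r}+\frac r2 .
\end{equation}
Hence, for all $t>0$ and $L\ge0$,
\begin{equation}\label{eq:trunc}
0\le \Ls_t(\G)-\frac1{\sqrt{\pi t}}\int_0^L\e^{-s^2/4t}D_\G(s)\dd s\le\frac{\nu}{\sqrt{\pi t}}\int_L^\infty\e^{-s^2/4t}D_r(s)\dd s .
\end{equation}
For every $\nu=N\in\mathbb N$, $r$, $t$ and $L$, the upper bound is approached by compact Dirichlet graphs.
\end{main}

We say that a Dirichlet graph has \emph{legs of length $r$} if the points at distance less than $r$ from $\VD$ form $N$ disjoint intervals $[0,r)$. For a compact graph without vertices of degree two, the largest such $r$ is the length of the shortest edge at $\VD$; the only exception is the interval with two Dirichlet ends, where it is half the length. In Corollary~\ref{cor:rem} we obtain optimal bounds on the last term of \eqref{eq:BM} in terms of $N$ and $r$, valid for all $t$. They are of order $t^{3/2}\e^{-r^2/t}$ as $t\to0$.

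The optimal bounds can also be found when the volume is prescribed. For $m>0$ let $\St_d$ be the star with $N$ edges of length $r$ ending in Dirichlet vertices and $d$ edges of length $m/d$ ending in Neumann vertices. For $\mu>0$ put
\begin{equation}\label{eq:q}
q_t(r,\mu):=\sum_{\sigma>0:\ \mu\sigma\tan(r\sigma)=1}\frac{2\,\e^{-\sigma^2t}}{\sigma^2\big(r+\mu/(1+\mu^2\sigma^2)\big)} .
\end{equation}

\begin{main}[Optimal two-sided bounds]\label{thm:C}
Let $\G$ be a compact, connected Dirichlet graph with $N$ legs of length $r$ and $m:=|\G|-Nr>0$. Then for all $t>0$
\[
Nq_t\Big(r,\frac mN\Big)=\lim_{d\to\infty}\Q_t(\St_d)<\Q_t(\G)\le\Q_t(\St_1).
\]
If equality holds on the right for one $t>0$, then $\G=\St_1$, up to vertices of degree two.
\end{main}

If $m=0$, then $\G$ is the equilateral star and there is nothing to estimate. For $N=1$ the star $\St_1$ is an interval, and this settles the question raised in \cite{BT25}.

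\begin{maincor}[Faber--Krahn inequality]\label{cor:FK}
Let $\G$ be a compact, connected Dirichlet graph, and let $\mathcal I$ be the interval of length $|\G|$ with one Dirichlet and one Neumann end. Then $\Q_t(\G)\le\Q_t(\mathcal I)$ for all $t>0$. Equality for one $t>0$ forces $\G=\mathcal I$.
\end{maincor}

Integrating in $t$, or letting $t\to\infty$, one recovers the known inequalities for the torsional rigidity \cite{MP23} and the lowest eigenvalue \cite{Nic87}.

Several classical tools enter the proofs. Expansions by vertex scattering matrices are taken from \cite{Rot84,KPS07}; see \cite{BE09} for energy-dependent matrices in trace formulae and \cite{BGM21} for heat kernels on a class of infinite graphs. The passage from the wave to the heat equation is familiar from \cite{CGT82}. The upper bound in Theorem~\ref{thm:C} adapts the comparison of concentrations \cite{Tal76,Ban76,Vaz82}, together with rearrangement on graphs as in \cite{Fri05}. We rearrange only the complement of the legs, which is made possible by a sign property of the heat flux (Lemma~\ref{lem:cm}).

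Section~\ref{sec:prelim} fixes the setting and deals with exhaustions, and Section~\ref{sec:paths} introduces the path weights. Theorem~\ref{thm:A} is proved in Section~\ref{sec:formula}, Theorem~\ref{thm:B} in Section~\ref{sec:small}, and Theorem~\ref{thm:C} and Corollary~\ref{cor:FK} in Section~\ref{sec:comp}.

\section{Preliminaries and first consequences}\label{sec:prelim}

\subsection{Notation}
Every edge $\me$, of length $\ell_\me\in(0,\infty)$, gives rise to two oriented \emph{bonds} $b,\bar b$. Loops and parallel edges are allowed, and half-lines are included by subdividing them. For a function $f$ on $\G$, let $\underline f_b$ and $\underline f'_b$ be its value and its derivative along $b$ at the initial point of $b$. The symbol $\1$ denotes both the constant function and the all-ones vector.

The self-adjoint conditions at a vertex $\mv$ are exactly those of the form
\begin{equation}\label{eq:vc}
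(I-P_\mv)\underline f=0,\qquad P_\mv\underline f'=\Lambda_\mv\underline f,
\end{equation}
where $P_\mv$ is an orthogonal projection and $\Lambda_\mv=P_\mv\Lambda_\mv P_\mv$ is Hermitian, both acting on the coordinates of the bonds that start at $\mv$ \cite[Section~1.4]{BK13}. For standard conditions $P_\mv$ projects onto the constants and $\Lambda_\mv=0$; for Dirichlet conditions $P_\mv=0$. We write $P=\bigoplus P_\mv$ and $\Lambda=\bigoplus\Lambda_\mv$. The conditions are \emph{scale-invariant} if $\Lambda=0$.

\begin{assum}
The graph $\G$ is connected, all its degrees are finite, and the conditions are standard outside a finite set $\Vb$ of vertices.
\end{assum}

The operator $-\Delta$ is associated with the form
\[
\mathfrak a(f)=\|f'\|^2+\langle\Lambda\underline f,\underline f\rangle,\qquad f\in\textstyle\bigoplus_\me H^1(0,\ell_\me),\quad (I-P)\underline f=0 .
\]
By the Hopf--Rinow theorem, $\G$ is complete if and only if each ball meets only finitely many edges.

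An \emph{exhaustion} is an increasing sequence of connected subgraphs $\G_j$, each made of finitely many edges, with union $\G$ and such that $\G_1$ contains all edges at $\Vb$. On $\G_j$ we keep the conditions at $\Vb$ and impose standard conditions elsewhere. By the trace inequality on the edges at $\Vb$, there is $\omega\ge0$ with
\begin{equation}\label{eq:trace}
|\langle\Lambda\underline f,\underline f\rangle|\le\tfrac12\|f'\|_{L^2(\G_1)}^2+\omega^2\|f\|^2_{L^2(\G_1)} .
\end{equation}
Thus $-\Delta\ge-\omega^2$ on $\G$ and on every $\G_j$. If $\Lambda=0$ we take $\omega=0$.

\subsection{Some first observations}
Throughout, $z=k^2>2\omega^2$ with $k>0$. Let
\[
\En_\G(f):=\|f'\|^2+z\|f\|^2+\langle\Lambda(\1-\underline f),\1-\underline f\rangle,\qquad \Cp_\G(z):=\min \En_\G(f),
\]
where $f\in\bigoplus_\me H^1(0,\ell_\me)$ is subject to $(I-P)(\1-\underline f)=0$. By \eqref{eq:trace} the functional is coercive and strictly convex. It has admissible arguments of compact support, so there is a unique minimiser.

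\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(i)] If $|\G|<\infty$, the minimiser is $h=\1-z(z-\Delta)^{-1}\1$, and
\begin{equation}\label{eq:LapQ}
\Cp_\G(z)=z\int_\G h=z^2\int_0^\infty\e^{-zt}\big(|\G|-\Q_t(\G)\big)\dd t .
\end{equation}
\item[(ii)] Along any exhaustion, $\Cp_{\G_j}(z)$ increases to $\Cp_\G(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\En_\G(\1-zu)=z|\G|+z^2\big(\mathfrak a(u)+z\|u\|^2-2\re\int u\big)$. This is minimal for $u=(z-\Delta)^{-1}\1$, with value $z|\G|-z^2\int u$.

(ii) Restriction to a subgraph containing $\G_1$ does not increase $\En$, so $\Cp_{\G_j}\le\Cp_{\G_{j+1}}\le\Cp_\G$. The minimisers on $\G_j$ are therefore bounded in $H^1$. A diagonal subsequence converges weakly on each $\G_i$ to a function $f$ which satisfies the vertex constraints and $\En_{\G_i}(f)\le\lim_j\Cp_{\G_j}$. Now let $i\to\infty$.
\end{proof}

If $|\G|<\infty$, define
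\[
W_\G(s):=\big\langle\big(I-\cos(s\sqrt{-\Delta})\big)\1,\1\big\rangle,\qquad s\ge0 .
\]
Write $\T_tW:=(\pi t)^{-1/2}\int_0^\infty\e^{-s^2/4t}W(s)\dd s$. The spectral theorem and \eqref{eq:LapQ} give
\begin{equation}\label{eq:W}
|\G|-\Q_t(\G)=\T_tW_\G,\qquad\int_0^\infty\e^{-ks}W_\G(s)\dd s=k^{-3}\Cp_\G(k^2).
\end{equation}

\begin{lemma}\label{lem:equi}
The functions $W_{\G_j}$ are equicontinuous on bounded intervals, and $|W_{\G_j}(s)|\le c(1+s^4)\e^{\omega s}$ with $c$ independent of $j$.
\end{lemma}

\begin{proof}
Let $\chi$ be real, edgewise smooth and supported in the edges at $\Vb$, equal to $1$ near $\Vb$ and to $0$ near all other vertices. On $\G_j$ the function $\xi=\1-\chi$ lies in the domain of $\Delta$, with $\Delta\xi=-\chi''$. The operator $C(s)=\cos(s\sqrt{-\Delta})$ has norm at most $\e^{\omega s}$. Write
\[
W_{\G_j}(s)=\langle(I-C(s))\chi,\chi\rangle+E_j(s).
\]
Then $E_j(0)=E_j'(0)=0$ and
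\[
E_j''(s)=2\re\langle C(s)\chi'',\chi\rangle+\langle\chi'',C(s)\xi\rangle .
\]
Since $\langle\chi'',\xi\rangle=\|\chi'\|^2$ and $\|C(s)\xi-\xi\|\le s^2\e^{\omega s}\|\chi''\|$, we get $|E_j''(s)|\le c_\chi(1+s^2)\e^{\omega s}$. The other term is at most $2\e^{\omega s}\|\chi\|^2$ in modulus. This proves the bound. It also proves equicontinuity, because $\|\chi\|$ can be taken arbitrarily small.
\end{proof}

\section{Directed paths on metric graphs}\label{sec:paths}

Consider the matrices, block diagonal with respect to the vertices,
\[
\Sigma(k):=(I-P)+\Lambda(k+\Lambda)^{-1},\qquad S(k):=I-2\Sigma(k).
\]
Here $S$ is the vertex scattering matrix. Its block is $-1$ at a Dirichlet vertex, and has entries $2/\deg(\mv)-\delta_{bb'}$ at a standard vertex $\mv$. The vectors $\Sigma\1$ and $\1^\top\Sigma$ vanish at standard vertices.

A \emph{directed path} is a sequence $p=(b_1,\dots,b_n)$, $n\ge1$, of bonds such that $b_{i+1}$ starts where $b_i$ ends. Its length $\ell(p)$ is the sum of the lengths of these bonds.

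\begin{definition}
Let $\alpha_0(k):=\1^\top\Sigma(k)\1$ and
\[
\alpha_p(k):=\big(\1^\top\Sigma(k)\big)_{\bar b_n}\Big(\prod_{i=1}^{n-1}S(k)_{b_{i+1},\bar b_i}\Big)\big(\Sigma(k)\1\big)_{b_1}.
\]
With $\kappa:=1+2\|\Lambda\|$, the \emph{weight} of $p$ is
\[
g_p(s):=\frac1{2\pi\mathrm i}\oint_{|k|=\kappa}\e^{ks}\,\frac{\alpha_p(k)}{k^2}\dd k ,
\]
and $g_0$ is obtained from $\alpha_0$ in the same way.
\end{definition}

Only paths from $\Vb$ to $\Vb$ have nonzero weight. The function $k^{-2}\alpha_p(k)$ is rational, vanishes at infinity and has all its poles in $|k|<\kappa$, so it is the Laplace transform of $g_p$. For $|k|\ge\kappa$ we have $\|\Sigma(k)\|\le1$ and $\|S(k)\|\le3$. Hence
\begin{equation}\label{eq:gbound}
|g_p(s)|\le c\,3^n\e^{\kappa s},\qquad s\ge0,
\end{equation}
with $c$ independent of $p$.

If $\Lambda=0$, then $\alpha_p(k)=:\alpha(p)$ and $\alpha_0(k)=\|(I-P)\1\|^2=:\nu$ are constant, and
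\begin{equation}\label{eq:Dlin}
D_\G(s)=\nu s-2\sum_p\alpha(p)\big(s-\ell(p)\big)_+ .
\end{equation}
On a Dirichlet graph, $\nu=N$ and $\alpha(p)$ is the coefficient in \eqref{eq:BM}.

\begin{exa}
At a vertex of degree $d$ with a $\delta$-coupling of strength $\gamma\ne0$ one has $\Lambda_\mv=\beta P_\mv$ with $\beta=\gamma/d$, and $\Sigma\1=\frac\beta{k+\beta}\1$. This vertex contributes $d\big(s-(1-\e^{-\beta s})/\beta\big)$ to $g_0$. Its contribution to the local part of the heat loss is therefore
\[
d\Big(\frac{2\sqrt t}{\sqrt\pi}-\frac{1-\e^{\beta^2t}\erfc(\beta\sqrt t)}{\beta}\Big)=\gamma t-\frac{4\gamma^2}{3\sqrt\pi\,d}\,t^{3/2}+\mathcal O(t^2).
\]
\end{exa}

\section{The heat content formula}\label{sec:formula}

We begin with compact graphs.

\begin{proposition}\label{prop:compact}
If $\G$ is compact, then $W_\G=D_\G$, and $\T_t$ may be applied to \eqref{eq:D} term by term, with absolute convergence.
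\end{proposition}

\begin{proof}
The minimiser $h$ solves $h''=k^2h$. There is thus a vector $a$ such that
\[
h(x)=a_b\e^{-kx}+a_{\bar b}\e^{-k(\ell_b-x)}
\]
along each bond $b$. With $(Ta)_b:=\e^{-k\ell_b}a_{\bar b}$ we have $\underline h=a+Ta$ and $\underline h'=-k(a-Ta)$. Conditions \eqref{eq:vc} for $\1-h$ read
\[
(I-P)a=(I-P)(\1-Ta),\qquad (k+\Lambda)Pa=(k-\Lambda)PTa+\Lambda\1 ,
\]
that is, $a=STa+\Sigma\1$. For large $k$ we have $\|ST\|<1$, so $a=\sum_{n\ge0}(ST)^n\Sigma\1$. Moreover $(I-T)a=\Sigma\1-2\Sigma Ta$. Integrating $h$ edge by edge gives
\[
k^{-1}\Cp_\G(k^2)=k\int_\G h=\1^\top(I-T)a=\alpha_0(k)-2\sum_p\alpha_p(k)\e^{-k\ell(p)} .
\]

Let $B$ be the number of bonds. There are at most $B^n$ paths with $n$ bonds, each of length at least $n\ell_{\min}$. So by \eqref{eq:gbound}, for large $k$,
\begin{equation}\label{eq:abs}
\sum_p\int_{\ell(p)}^\infty\e^{-ks}\big|g_p(s-\ell(p))\big|\dd s\le c\sum_{n\ge1}\big(3B\e^{-k\ell_{\min}}\big)^n<\infty .
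\end{equation}
Hence the Laplace transform of $D_\G$ is $k^{-3}\Cp_\G(k^2)$. Both $D_\G$ and $W_\G$ are continuous, as $g_p(0)=0$, and so they agree by \eqref{eq:W}. The last assertion follows from \eqref{eq:abs} and $\e^{-s^2/4t}\le\e^{k^2t}\e^{-ks}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) We have $D_{\G_j}=W_{\G_j}$. By Lemma~\ref{lem:equi}, each subsequence has a locally uniformly convergent subsequence. By dominated convergence, \eqref{eq:W} and Lemma~\ref{lem:C}(ii), the limit $W$ has Laplace transform $k^{-3}\Cp_\G(k^2)$. This determines $W$, so the whole sequence converges and the limit is the same for all exhaustions. Dominated convergence also gives $|\G_j|-\Q_t(\G_j)=\T_tW_{\G_j}\to\T_tW$. If $|\G|<\infty$, then $W=W_\G$ by the second identity in \eqref{eq:W}, and the first identity finishes the proof.

(ii) Fix $s$. Only finitely many edges meet the closed $s$-neighbourhood of $\Vb$. As soon as $\G_j$ contains them all, $D_{\G_j}(s)$ and $D_\G(s)$ are the same finite sum.

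(iii) Use Proposition~\ref{prop:compact}. For Dirichlet graphs, insert into \eqref{eq:Dlin} the identity
\begin{equation}\label{eq:H}
\T_t\big[(\,\cdot-\ell)_+\big]=2\sqrt t\,H\Big(\frac{\ell}{2\sqrt t}\Big),\qquad \ell\ge0 .\qedhere
\end{equation}
\end{proof}

On an infinite Dirichlet graph, the temperature $u(t)=\e^{t\Delta}\1$ is commonly defined as the increasing limit of the temperatures $u_j$ on $\G_j$ with additional Dirichlet conditions on the relative boundary $\partial\G_j$. We check that \eqref{eq:loss} is consistent with this definition.

\begin{proposition}
Let $\G$ be a complete Dirichlet graph. If $\1-u(t)\in L^1(\G)$ for some $t>0$, then $\Ls_t(\G)=\|\1-u(t)\|_{L^1}$ for all $t>0$.
\end{proposition}

\begin{proof}
The function $w=\1-u$ is nondecreasing in $t$ and satisfies $w(t+s)=w(t)+\e^{t\Delta}w(s)$. So $\|w(t)\|_{L^1}$ is finite and grows at most linearly, and $h:=z\int_0^\infty\e^{-zt}w(t)\dd t$ lies in $L^1\cap L^\infty$.

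Let $h_j$ be the minimiser of $\En_{\G_j}$. Let $h_j^0$ and $h_j^1$ solve $f''=zf$ on $\G_j$, with value $1$ on $\VD$, value $0$ and $1$ respectively on $\partial\G_j$, and standard conditions elsewhere. By the maximum principle $0\le h_j^0\le h_j\le h_j^1$, and $h_j^0$ increases to a limit $h^0$. By the definition of $u$, $h_j^1$ decreases to $h$.

The difference $f=h-h^0\in L^2$ solves $f''=zf$ with standard conditions and vanishes on $\VD$. The cut-off $\rho=(1-\dist(\cdot,\VD)/R)_+$ has compact support, and testing with $\rho^2f$ gives $z\|\rho f\|^2\le R^{-2}\|f\|^2$. So $f=0$, and all three sequences converge to $h$. By the differential equation, so do their derivatives on each edge. Green's formula for $h_j^0$ and $\1-h_j^1$, and \eqref{eq:LapQ}, give
\[
z\int_{\G_j}h_j^0=-\sum_{\mv\in\VD}(h_j^1)'(\mv),\qquad \Cp_{\G_j}(z)=-\sum_{\mv\in\VD}h_j'(\mv),
\]
with inward derivatives. In the limit, $z\int_\G h=\Cp_\G(z)$. Hence the monotone function $\|w(t)\|_{L^1}$ and the continuous function $\T_tW$ have the same Laplace transform $z^{-2}\Cp_\G(z)$, and they coincide.
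\end{proof}

\begin{rem}
Theorem~\ref{thm:A}(ii) fails without completeness. Take $[0,1)$ with a Dirichlet vertex at $0$ and standard vertices at $1-2^{-i}$, $i\ge1$. Every returning path is reflected at a vertex of degree two, so all $\alpha(p)$ vanish and $\T_tD_\G=2\sqrt{t/\pi}$. On the other hand $\Ls_t\le1$.
\end{rem}

Next we show that part (iii) does not extend to complete graphs.

\begin{proposition}\label{prop:div}
There is a complete Dirichlet graph with $N=1$ such that, for every $t>0$, the sums $\sum_{\ell(p)\le L}\alpha(p)H\big(\ell(p)/2\sqrt t\big)$ are unbounded as $L\to\infty$.
\end{proposition}

\begin{proof}
We use a chain with vertices at distances $0=x_0<x_1<\dots$ from the Dirichlet vertex, in which $x_i$ and $x_{i+1}$ are joined by $d_i$ parallel edges, and $d_0=1$. Put $\gamma_i=(d_{i-1}-d_i)/(d_{i-1}+d_i)$. After summing over parallel edges, paths become walks on the half-line. At $x_i$, $i\geq1$, a walk gains the factor $\gamma_i$ if reflected from the left, $-\gamma_i$ if reflected from the right, $1-\gamma_i$ if it crosses to the right, and $1+\gamma_i$ if it crosses to the left.

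\emph{Blocks.} Consider $n+1$ consecutive vertices with spacing $\varepsilon$ and parameters $\gamma^{(0)},\dots,\gamma^{(n)}$. For $i\le n$, let $c_i$ be the total weight of the walks that reach the block from the left and first leave it, to the left, after a length $2i\varepsilon$. Summing over repeated reflections shows that $c_i$ is the $i$-th Taylor coefficient of $\rho_0(\zeta)$, where
\[
\rho_l=\gamma^{(l)}+\frac{(1-(\gamma^{(l)})^2)\,\zeta\rho_{l+1}}{1+\gamma^{(l)}\zeta\rho_{l+1}}=\frac{\gamma^{(l)}+\zeta\rho_{l+1}}{1+\gamma^{(l)}\zeta\rho_{l+1}},\qquad\rho_{n+1}=0 .
\]
This is Schur's recursion \cite{Sch17}. By Schur's algorithm, the first $n+1$ coefficients of any real polynomial of modulus less than $1$ on the closed unit disc arise in this way, with $\gamma^{(l)}\in(-1,1)$. Fej\'er's polynomials $\sum_{l=1}^n(\zeta^{n-l}-\zeta^{n+l})/l$ are uniformly bounded on the disc, because the sums $\sum_{l\le n}\sin(ly)/l$ are. Their first $n+1$ coefficients add up to $\sum_{l\le n}1/l$. Thus for every $K$ there is a block with $c_0+\dots+c_n>K$. By continuity, its parameters can be taken rational.

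\emph{Construction.} Start with a single edge over $[0,1]$. Suppose the chain has been built over $[0,j]$, and let $\tau>0$ be the product of $1-\gamma_i^2$ over its vertices so far. Choose $K$ with $\frac14\tau KH((j+1)\sqrt j)\ge j$, and a rational block for this $K$. Choose an integer $d$, at least the current multiplicity, such that the block has integer multiplicities when it is entered with multiplicity $d$.

Inside $(j,j+\frac12)$ raise the multiplicity to $d$ in unit steps. This changes $\tau$ to $\tau'\ge\tau\prod_{i\ge1}(1-(2i+1)^{-2})\ge\tau/2$. The lengths of walks from $0$ to $0$ that turn only at the vertices placed so far form a discrete set. Pick $x\in(j+\frac12,j+1)$ with $2x$ outside this set, put the block at $x,\dots,x+n\varepsilon<j+1$, and continue with constant multiplicity up to $j+1$.

For small $\varepsilon$, a walk from $0$ to $0$ with length in $[2x,2x+2n\varepsilon]$ must reach the block. It cannot turn to the left of $x$, since that would cost at least twice the length of one of the earlier edges. Later stages do not affect such walks. Their total contribution to the series is therefore
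\[
\tau'\sum_{i=0}^nc_iH\Big(\frac{x+i\varepsilon}{\sqrt t}\Big).
\]
For small $\varepsilon$ this is at least $\frac12\tau'KH(x/\sqrt t)\ge j$ for all $t\in[1/j,j]$, as $H$ is positive and decreasing. The resulting graph is complete, and for each $t$ its partial sums have arbitrarily large increments.
\end{proof}

\section{Truncation and small-time asymptotics}\label{sec:small}

\subsection{The truncation error}
We use a trigonometric inequality that refines the familiar bound $1-\cos ny\le n^2(1-\cos y)$.

\begin{lemma}\label{lem:trig}
For $n\in\mathbb N_0$ and $x,y\in\mathbb R$,
\[
1-\cos(x+ny)\le(n+1)(1-\cos x)-n\big(1-\cos(y-x)\big)+n(n+1)(1-\cos y).
\]
\end{lemma}

\begin{proof}
For $\zeta=\e^{\mathrm iy}$ one has $\zeta^{n+1}-(n+1)\zeta+n=(1-\zeta)^2\sum_{l=0}^{n-1}(n-l)\zeta^l$. Therefore $|\zeta^n-(n+1)+n\zeta^{-1}|\le n(n+1)(1-\cos y)$. Multiply the expression inside the modulus by $-\e^{\mathrm ix}$ and take the real part.
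\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $s=2nr+\sigma$ with $0\le\sigma<2r$. As $\Lambda=0$, we have $-\Delta\ge0$ on each $\G_j$. Apply Lemma~\ref{lem:trig} with $x=\sigma\sqrt\lambda$ and $y=2r\sqrt\lambda$, integrate against the spectral measure of $\1$, and let $j\to\infty$. By Theorem~\ref{thm:A},
\[
0\le D_\G(s)\le(n+1)D_\G(\sigma)-nD_\G(2r-\sigma)+n(n+1)D_\G(2r).
\]
By \eqref{eq:Dlin}, $D_\G(s')=\nu s'$ for $s'\in[0,2r]$. So the right-hand side equals $\nu(2n^2r+(2n+1)\sigma)=\nu D_r(s)$. The function $D_r$ interpolates $s^2/2r$ linearly between the multiples of $2r$, whence $D_r(s)\le s^2/2r+r/2$. This proves \eqref{eq:Dbound}, and \eqref{eq:trunc} follows from \eqref{eq:main}.

For optimality, take the star with $N$ Dirichlet edges of length $r$ and $d$ Neumann edges of length $d$. For $s\le2d$ only the Dirichlet edges are used, and \eqref{eq:Dlin} gives
\[
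D_\G(s)=N\Big(s+2\sum_{n\ge1}\Big(\frac{d-N}{d+N}\Big)^n(s-2nr)_+\Big).
\]
This tends to $ND_r(s)$ as $d\to\infty$, and dominated convergence applies.
\end{proof}

\subsection{Legs and core}\label{sub:core}
Let $\G$ be a compact Dirichlet graph with legs of length $r$. Its \emph{core} $\K:=\{x:\dist(x,\VD)\ge r\}$ is connected, and we assume $m=|\K|>0$. After inserting vertices of degree two, $\K$ is a subgraph. Let $\theta_\mv$ be the number of legs attached at the vertex $\mv$ of $\K$, and $\Theta:=\operatorname{diag}(\theta_\mv)$.

We need the following facts, for which see \cite[Chapters~1 and~3]{SSV12}. A function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. Such functions are stable under sums, products, convergent integrals and finite pointwise limits. If $\psi>0$ is a Bernstein function, that is, $\psi'$ is completely monotone, then $1/\psi$ and $\e^{-\lambda\psi}$, $\lambda\ge0$, are completely monotone. The expansions
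\begin{align}
\psi_\ell(z)&:=k\coth(k\ell)=\frac1\ell+\frac2\ell\sum_{n\ge1}\frac z{z+\pi^2n^2/\ell^2},\notag\\
\phi_\ell(z)&:=\frac k{\sinh(k\ell)}=\frac1\ell\prod_{n\ge1}\Big(1+\frac{z\ell^2}{\pi^2n^2}\Big)^{-1}\label{eq:phi}
\end{align}
show that $\psi_\ell$ is a Bernstein function and $\phi_\ell$ is completely monotone. We abbreviate $\psi=\psi_r$ and $\phi=\phi_r$.

The minimum of $\int_0^\ell(f'^2+zf^2)$ with end values $x,x'$ is $\psi_\ell(x^2+x'^2)-2\phi_\ell xx'$. Define a symmetric matrix $M=M(z)$, indexed by the vertices of $\K$, by
\[
\langle Mx,x\rangle=\sum_{\me=\mv\mw\subset\K}\big(\psi_{\ell_\me}(x_\mv^2+x_\mw^2)-2\phi_{\ell_\me}x_\mv x_\mw\big).
\]
It is positive definite for $z>0$ and analytic in $z$ near $0$. With the sum taken over the bonds of $\K$ that start at $\mv$,
\begin{equation}\label{eq:M1}
(M\1)_\mv=\sum_bk\tanh(k\ell_b/2)=z\sum_b\frac1{\psi_{\ell_b/2}} .
\end{equation}
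The vertex values of $h$ minimise $\langle Mx,x\rangle+\sum_\mv\theta_\mv(\psi+\psi x_\mv^2-2\phi x_\mv)$. They are thus $x=\phi(M+\psi\Theta)^{-1}\Theta\1$. Putting $y:=(M+\psi\Theta)^{-1}M\1$, we have $\psi x=\phi(\1-y)$. Since $\psi^2-\phi^2=z$,
\begin{equation}\label{eq:Ccore}
\Cp_\G=N\psi-\phi^2\big\langle(M+\psi\Theta)^{-1}\Theta\1,\Theta\1\big\rangle=Nk\tanh(kr)+\frac{\phi^2}{\psi}\langle y,\Theta\1\rangle .
\end{equation}

\begin{lemma}\label{lem:cm}
\begin{enumerate}
\item[(i)] If $\Xi$ is a constant, positive definite diagonal matrix and $\lambda\ge0$, then the entries of $\e^{-\lambda\Xi^{-1}M(z)}$ are completely monotone.
\item[(ii)] The entries of $y(z)/z$ are completely monotone.
\item[(iii)] Let $u_n:=z^n(z-\Delta)^{-n}\1$, $n\ge1$. On each leg, parametrised by the distance from its Dirichlet vertex, $u_n'(r)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We can write $\Xi^{-1}M=A-B$, where $A$ is diagonal with Bernstein entries and $B$ has completely monotone entries. The entries of $\e^{-\lambda A/n}$ and $\e^{\lambda B/n}$ are completely monotone, and the Lie product formula gives the claim.

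(ii) By (i) and
\begin{equation}\label{eq:inv}
(M+\psi\Xi)^{-1}\Xi=\int_0^\infty\e^{-\lambda\psi}\e^{-\lambda\Xi^{-1}M}\dd\lambda,
\end{equation}
the entries of $(M+\psi\Xi)^{-1}$ are completely monotone. Let $\Xi=\Theta+\varepsilon I$ with $\varepsilon\to0$, and use \eqref{eq:M1}.

(iii) On a leg attached at $\mv$ we have $h'(r)=\psi x_\mv-\phi=-\phi y_\mv$. So the derivative of $(z-\Delta)^{-1}\1=(\1-h)/z$ at that point is $\phi y_\mv/z$. Differentiating the resolvent in $z$ yields
\[
u_n'(r)=\frac{z^n}{(n-1)!}\Big(-\frac{\mathrm d}{\mathrm dz}\Big)^{n-1}\frac{\phi y_\mv}{z}\ge0 .\qedhere
\]
\end{proof}

\subsection{The optimal remainder}
Put $\mathcal R_t:=2N\sqrt{t/\pi}-\Ls_t(\G)$. On compact graphs this is the last term of \eqref{eq:BM}.

\begin{corollary}\label{cor:rem}
Let $\G$ be a complete Dirichlet graph with $N$ legs of length $r$. Then for all $t>0$
\[
-4N\sqrt t\sum_{n\ge1}H\Big(\frac{nr}{\sqrt t}\Big)\le\mathcal R_t\le4N\sqrt t\sum_{n\ge1}(-1)^{n-1}H\Big(\frac{nr}{\sqrt t}\Big).
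\]
Both bounds are optimal for every $N$, $r$ and $t$, already among compact graphs. In particular,
\[
|\mathcal R_t|\le\big(1+o(1)\big)\frac{2N}{\sqrt\pi\,r^2}\,t^{3/2}\e^{-r^2/t}\qquad\text{as }t\to0,
\]
where the $o(1)$ term depends only on $t/r^2$.
\end{corollary}

\begin{proof}
The lower bound and its optimality follow from Theorem~\ref{thm:B} with $L=0$ and \eqref{eq:H}.

By \eqref{eq:BM}, the upper bound is the value of $\mathcal R_t$ for the equilateral star with $N$ Dirichlet edges of length $r$, for which $\Cp=Nk\tanh(kr)$. For any other compact $\G$, \eqref{eq:Ccore} and Lemma~\ref{lem:cm}(ii) show that $z^{-2}(\Cp_\G-Nk\tanh(kr))$ is completely monotone. By \eqref{eq:LapQ}, the heat loss of $\G$ is then at least that of the star. Infinite graphs are covered by \eqref{eq:loss}. Finally, $H(x)\sim\e^{-x^2}/(2\sqrt\pi x^2)$ as $x\to\infty$.
\end{proof}

Apart from the interval with two Dirichlet ends, one may take $r\ge\ell_{\min}$. The exponent $r^2/t$ is then at least four times the one in \cite[Theorem~B]{BM25}.

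\section{Comparison principles}\label{sec:comp}

This section contains the proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:FK}. We keep the notation of Section~\ref{sub:core}. Recall that heat contents are real analytic in $t>0$, and that $h>0$ on $\G$ by the maximum principle.

\subsection{Collapsing the core}
Consider the form $\int_0^r|f'|^2$, with $f(0)=0$, in $L^2([0,r],\mathrm dx+\mu\delta_r)$. Its eigenfunctions are $\sin(\sigma x)$ with $\mu\sigma\tan(r\sigma)=1$. They have integral $1/\sigma$ and squared norm $\frac12(r+\mu/(1+\mu^2\sigma^2))$. So \eqref{eq:q} is the heat content of a leg that ends in a point mass $\mu$. As in Lemma~\ref{lem:C}(i), for $\mu=m/N$,
\begin{equation}\label{eq:Cinf}
z^2\int_0^\infty\e^{-zt}\big(|\G|-Nq_t(r,\mu)\big)\dd t=N\psi-\frac{N\phi^2}{\psi+\mu z}=:\Cp_\infty(z).
\end{equation}
This is also the minimum of $\En_\G$ over the admissible functions that are constant on $\K$.

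\begin{proposition}\label{prop:lower}
For all $t>0$ one has $\Q_t(\G)>Nq_t(r,m/N)=\lim_{d\to\infty}\Q_t(\St_d)$.
\end{proposition}

\begin{proof}
Let $\Xi=\Theta+\varepsilon I$ and $\vartheta=\operatorname{tr}\Xi$. For $\lambda\ge0$ set
\[
f_\lambda(z):=\vartheta^{-1}\big\langle\e^{-\lambda\Xi^{-1}M(z)}\1,\Xi\1\big\rangle .
\]
It is completely monotone by Lemma~\ref{lem:cm}(i). By \eqref{eq:M1}, $M(0)\1=0$ and $\langle M'(0)\1,\1\rangle=m$. In particular $\e^{-\lambda\Xi^{-1}M(0)}$ fixes $\1$, and its transpose fixes $\Xi\1$. Duhamel's formula now gives $f_\lambda(0)=1$ and $f_\lambda'(0)=-\lambda m/\vartheta$.

Hence $f_\lambda(z)=\mathbb E\,\e^{-zX}$ for a random variable $X\ge0$ with mean $\lambda m/\vartheta$. It follows that $z^{-2}(f_\lambda(z)-\e^{-z\lambda m/\vartheta})$ is the Laplace transform of
\[
t\mapsto\mathbb E(t-X)_+-(t-\mathbb EX)_+ ,
\]
which is nonnegative by Jensen's inequality. Multiply by $\vartheta\e^{-\lambda\psi}$, integrate in $\lambda$ using \eqref{eq:inv}, and let $\varepsilon\to0$. We find that
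\[
F(z):=z^{-2}\Big(\big\langle(M+\psi\Theta)^{-1}\Theta\1,\Theta\1\big\rangle-\frac N{\psi+mz/N}\Big)
\]
is completely monotone.

By \eqref{eq:LapQ}, \eqref{eq:Ccore} and \eqref{eq:Cinf}, the Laplace transform of $\delta(t):=\Q_t(\G)-Nq_t(r,m/N)$ is $\phi^2F$. By \eqref{eq:phi}, even $(z+\pi^2/r^2)\phi^2F$ is completely monotone. So $\e^{\pi^2t/r^2}\delta(t)$ is nonnegative and nondecreasing. If $\delta$ vanished at some $t>0$, it would vanish identically by analyticity, and $\Cp_\G=\Cp_\infty$. The unique minimiser $h$ would then be constant on $\K$, which contradicts $h''=zh>0$.

Finally,
\[
\Cp_{\St_d}=N\psi-\frac{N^2\phi^2}{N\psi+dk\tanh(km/d)}\longrightarrow\Cp_\infty\qquad\text{as }d\to\infty .
\]
The heat contents are bounded and monotone in $t$, and $q_t$ is continuous. So convergence of the Laplace transforms implies pointwise convergence.
\end{proof}

\subsection{Rearranging the core}
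For a continuous function $f\ge0$ on $\G$, let $f^*$ be the decreasing rearrangement of $f|_\K$ on $[0,m]$, and define
\[
I_f(s):=\begin{cases}\int_0^sf^*=\max\{\int_\Omega f:\Omega\subset\K,\ |\Omega|=s\},&0\le s\le m,\\[2pt]
\int_{\{\dist(\cdot,\VD)\ge m+r-s\}}f,&m\le s\le m+r .\end{cases}
\]
For a function $g$ on $\St_1$, let $J_g(s)$ be its integral over the points within distance $s$ of the Neumann leaf. Fix $z>0$ and put $\tau=1/z$. Let $u_n=z^n(z-\Delta)^{-n}\1$ on $\G$, and let $\tilde u_n$ be the same function on $\St_1$.

\begin{lemma}\label{lem:conc}
For all $n\ge0$ one has $I_{u_n}\le J_{\tilde u_n}$ on $[0,m+r]$.
\end{lemma}

\begin{proof}
Write $I_n=I_{u_n}$ and $J_n=J_{\tilde u_n}$. We have $I_0=J_0$ and argue by induction, using $u_n-\tau u_n''=u_{n-1}$.

\emph{The core.} By positivity of the resolvent, $0\le u_n\le u_1=\1-h<1$. On each edge $(1-\tau\partial_x^2)^n(1-u_n)=0$. So $u_n$ is real analytic on each closed edge and not constant there. All but finitely many of its values on $\K$ are therefore \emph{regular}, meaning that they are taken neither at a vertex nor at a critical point. Since $\K$ is connected, $u_n^*$ is continuous and strictly decreasing. If $\eta=u_n^*(s)$ is regular, then the level set $\Gamma=\{x\in\K:u_n(x)=\eta\}$ is finite and nonempty, and
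\[
-(u_n^*)'(s)=\Big(\sum_{x\in\Gamma}\frac1{|u_n'(x)|}\Big)^{-1}\le\min_{x\in\Gamma}|u_n'(x)| .
\]
In particular $u_n^*=I_n'$ is Lipschitz on $[0,m]$.

Let $\Omega=\{x\in\K:u_n(x)>\eta\}$, so that $|\Omega|=s$ and $\int_\Omega u_n=I_n(s)$. By the Kirchhoff conditions, $-\int_\Omega u_n''$ equals $\sum_\Gamma|u_n'|$ plus the sum of $u_n'(r)$ over the legs attached at vertices in $\Omega$. The latter sum is nonnegative by Lemma~\ref{lem:cm}(iii). Hence
\[
-\tau I_n''(s)\le-\tau\int_\Omega u_n''=\int_\Omega(u_{n-1}-u_n)\le I_{n-1}(s)-I_n(s)\qquad\text{for a.e.\ }s\in(0,m).
\]

\emph{The legs and the star.} For $s\in(m,m+r)$, integrating the equation over $\{\dist(\cdot,\VD)\ge m+r-s\}$ gives $I_n-\tau I_n''=I_{n-1}$. By symmetry, $\tilde u_n$ depends only on the distance $s$ from the Neumann leaf. In the same way we get $J_n-\tau J_n''=J_{n-1}$ on $(0,m)$ and on $(m,m+r)$.

\emph{Comparison.} By the induction hypothesis, $Z=I_n-J_n$ satisfies $Z-\tau Z''\le0$ a.e.\ on both intervals. It is continuous, with $Z(0)=0$ and $Z'(m+r)=0$. At $s=m$,
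\[
Z'(m-)=\min_\K u_n-\tilde u_n(m)\le\frac1N\sum_\mv\theta_\mv u_n(\mv)-\tilde u_n(m)=\frac1NZ'(m+).
\]
Let $\varrho=1$ on $(0,m)$ and $\varrho=N$ on $(m,m+r)$. Multiplying by $Z_+/\varrho$ and integrating by parts on each interval, we obtain
\[
\int_0^{m+r}\frac{Z_+^2+\tau(Z_+')^2}{\varrho}\le\tau Z_+(m)\Big(Z'(m-)-\frac1NZ'(m+)\Big)\le0 .
\]
Thus $Z\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The lower bound is Proposition~\ref{prop:lower}. Let $u(t)$ and $\tilde u(t)$ denote $\e^{t\Delta}\1$ on $\G$ and on $\St_1$. For $z=n/t$ we have $u_n\to u(t)$ and $\tilde u_n\to\tilde u(t)$ in $L^2$ as $n\to\infty$. By Lemma~\ref{lem:conc},
\[
Y(s,t):=J_{\tilde u(t)}(s)-I_{u(t)}(s)\ge0,\qquad m\le s\le m+r,\quad t>0 .
\]
Since $Y(m+r,t)=\Q_t(\St_1)-\Q_t(\G)$, this is the upper bound.

Suppose that $Y(m+r,t_0)=0$. We have $\partial_tY=\partial_s^2Y$ and $\partial_sY(m+r,t)=0$. So the even reflection of $Y$ about $s=m+r$ is a nonnegative solution of the heat equation with an interior zero. By the strong maximum principle it vanishes for $t\le t_0$, and by analyticity the two heat contents agree at all times. Now \eqref{eq:LapQ}, \eqref{eq:W} and Proposition~\ref{prop:compact} give $D_\G=D_{\St_1}$. By \eqref{eq:Dlin}, the sums $A(\ell):=\sum_{\ell(p)=\ell}\alpha(p)$ are then the same for both graphs.

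Let $o_\mv\ge1$ be the degree of $\mv$ within $\K$. For $\G$,
\[
A(2r)=\sum_\mv\theta_\mv\Big(\frac{2\theta_\mv}{\theta_\mv+o_\mv}-1\Big)=N-2\sum_\mv\frac{\theta_\mv o_\mv}{\theta_\mv+o_\mv}\le N-2\sum_\mv\frac{\theta_\mv}{\theta_\mv+1}\le N-\frac{2N}{N+1}.
\]
The right-hand side is the value for $\St_1$. Equality forces all legs to be attached at one vertex $\mv$, with $o_\mv=1$.

Follow the core from $\mv$ to the first vertex $\mw$ of degree different from two, at distance $\ell$. If $\deg(\mw)\ge3$, then $\ell<m$. The paths of length $2r+2\ell$ that do not reach $\mw$ contribute equally in both graphs. Those that reach $\mw$ contribute, in $\G$ only, the amount
\[
\frac{4N^2}{(N+1)^2}\Big(\frac2{\deg(\mw)}-1\Big)\ne0 ,
\]
a contradiction. Hence $\deg(\mw)=1$ and $\G=\St_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
If $N=1$, apply Theorem~\ref{thm:C} with a small $r>0$ and note that $\St_1=\mathcal I$. If $N\ge2$, replace all but one of the Dirichlet conditions by Neumann conditions. By the maximum principle the temperature does not decrease anywhere, and it becomes strictly positive at the vertices that were changed. So the heat content increases strictly at every $t>0$, and the case $N=1$ applies.
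\end{proof}

\begin{rem}
In \cite{BT25}, Dirichlet vertices may have any degree, with $\G\setminus\VD$ connected. Splitting them into vertices of degree one does not change $\Delta$, so Corollary~\ref{cor:FK} covers that setting.
\end{rem}

\end{document}
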